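\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,url,hyperref}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{subsection}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\bang}{{!}}
\newcommand{\eps}{\varepsilon}
\newcommand{\h}{\mathrm{h}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\spl}{\mathrm{sp}}
\newcommand{\ml}{\mathrm{ml}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathbf{Fun}}
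\newcommand{\Psh}{\mathbf{Psh}}
\newcommand{\Comon}{\mathbf{Comon}}

\title{Coherent Coderelictions for Linear Exponential Pseudocomonads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the coherence problem for differentiation in higher dimensional models of linear logic. Given a linear exponential comonad on a symmetric monoidal bicategory or $\infty$-category with biproducts, we define coherent coderelictions using the monoidal structure on its Eilenberg-Moore coalgebras. We prove that the space of coherent coderelictions is contractible if the homotopy category has a codereliction in the usual sense, and is empty otherwise. We then treat higher derivatives, showing that on multilinear objects coalgebra structures are the same as commutative comonoid structures.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

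\subsection{Context and goals}

Differential linear logic \cite{ER} has models in which the morphisms form categories or spaces. The leading example is the bicategory of profunctors, whose non-linear maps are generalised species \cite{FGHW, FGH}. Homotopical models of linear logic and of its differential extension are studied in \cite{HM, MOV}. A model has three layers: a symmetric monoidal structure, an exponential comonad $\bang$, and a codereliction $\eta_A: A \to \bang A$, which differentiates non-linear maps at the origin \cite{BCS, Fiore}. Once equations are replaced by invertible $2$-cells, each layer needs coherence conditions.

The first two layers are understood. Extending \cite{Moerdijk, McCrudden}, Miranda \cite{Miranda} proved that a symmetric monoidal structure lifts to the pseudoalgebras of a symmetric opmonoidal pseudomonad. The dual statement makes the pseudocoalgebras of an exponential into a symmetric monoidal bicategory. Fiore, Gambino and Hyland \cite{FGH} develop the resulting theory of linear exponential pseudocomonads.

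The third layer has remained a problem. As explained in the introduction to \cite{FGH}, it was not known whether the axioms for a codereliction can be expressed through the basic notions of monoidal category theory. It was therefore unclear which conditions to impose on the $2$-cells that replace them. The question is avoided there by assuming that sums of $1$-cells are coproducts in the hom-categories. This supplies canonical $2$-cells, which can be required to be invertible. That method needs non-invertible $2$-cells, so it does not apply to models enriched in groupoids or spaces.

In this paper we answer the question. We express the axioms in terms of coalgebras and monoidal actions, which determines their coherence conditions in every dimension. We then prove that these conditions never have to be checked.

\subsection{Summary of main results and contributions}

Definition \ref{def coherent} introduces \emph{coherent coderelictions}.\ Such a structure lifts the functor $A \mapsto I \oplus A$ to Eilenberg-Moore coalgebras, as a module over the lax monoidal functor of cofree coalgebras. Our main result, Theorem \ref{thm main}, concerns a linear exponential comonad on a symmetric monoidal $\infty$-category with biproducts.

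\begin{quote}
\emph{The space of coherent coderelictions is contractible if the homotopy category admits a codereliction, and is empty otherwise.}
\end{quote}

Differentiation is thus a property of a model, and it is detected by equations between homotopy classes of morphisms. By Corollary \ref{cor morphisms}, morphisms of models preserve it automatically. Corollary \ref{cor bicat} gives the result for bicategories, including their non-invertible $2$-cells. If the usual diagrams commute up to some invertible $2$-cells, then these $2$-cells can be chosen coherently, in an essentially unique way. The closest earlier results are Lemay's theorem that coderelictions on an ordinary category are unique \cite{Lemay unique}, and the definition in \cite{FGH} recalled above.

Theorem \ref{thm higher} treats derivatives of all orders. It shows that the multilinear thickenings of a coalgebra form the same $\infty$-category as the multilinear thickenings of its underlying commutative comonoid. Coherence questions about such derivatives therefore reduce to questions about comonoids, which in dimension two are governed by the axioms of \cite{DS}. Finally, Corollary \ref{cor Lafont} shows that every free exponential has a coherent codereliction, extending \cite{Lemay free} to $\infty$-categories.

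\subsection{Key ideas and techniques}

\subsubsection{First order neighbourhoods}

We regard the cofree coalgebra on $A$ as a space, and a codereliction as a first order neighbourhood of its origin. The coalgebra $I \oplus I$ plays this role in the one-dimensional setting in \cite{CLL}, and a version without sums is central to \cite{Ehrhard}. We show that these neighbourhoods have a universal property.

\subsubsection{Scalar multiplication}

The object $\bang I$ is a commutative monoid of scalars, and it acts on all of the data involved. A codereliction provides an idempotent scalar $\eta_I$, which projects onto the part of degree one. The idea of recognising linear structure through scalar multiplication is familiar from differential geometry \cite{GR}, and the rule which makes $\eta_I$ idempotent is also the source of uniqueness in \cite{Lemay unique}. What matters here is that any scalar acts coherently on modules, even if its properties are only known up to homotopy.

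\subsubsection{The chain rule as compatibility with a coreflection}

Taking the parts of degree at most one is a coreflection. The chain rule implies that $\bang$ preserves the morphisms which this coreflection inverts. That condition can be checked in the homotopy category, and it is enough to lift the coreflection to Eilenberg-Moore coalgebras. Coherent coderelictions turn out to be exactly the coreflections of one particular object.

\subsection{Conventions}

\subsubsection{Notation}

We write $\h\C$ for the homotopy category of an $\infty$-category $\C$, and $\Psh(\C)$ for its presheaves of spaces. Symmetric monoidal functors are strong unless we say otherwise. Comonoids are commutative, and they form a cartesian monoidal $\infty$-category $\Comon(\C)$. We suppress associativity and unit constraints. We say that a symmetric monoidal $\infty$-category \emph{has sums} if it has finite biproducts which $\otimes$ preserves in each variable.

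\subsubsection{Results from higher algebra}\label{ss facts}

We use the following results of \cite{HA}, and their duals.
\begin{enumerate}
\item[(H1)] Let $\A$ be small symmetric monoidal and let $\V$ be presentably symmetric monoidal. Day convolution makes $\Fun(\A,\V)$ presentably symmetric monoidal, functorially in $\V$. Its commutative algebras are the lax symmetric monoidal functors (Section 2.2.6).
\item[(H2)] The right adjoint of a symmetric monoidal functor is lax symmetric monoidal, and the unit and counit are monoidal (Corollary 7.3.2.7).
\item[(H3)] A left adjoint $U$ is comonadic if and only if it is conservative, and $U$-split cosimplicial objects have limits which $U$ preserves (Theorem 4.7.3.5).
\item[(H4)] Let $\mathcal{O}$ be an $\infty$-operad. Suppose that an $\mathcal{O}$-monoidal $\infty$-category has a reflective subcategory in each colour, and that its operations preserve the morphisms inverted by the reflections. Then these subcategories form an $\mathcal{O}$-monoidal $\infty$-category. The reflections form an $\mathcal{O}$-monoidal functor, left adjoint over $\mathcal{O}$ to the inclusion (Proposition 2.2.1.9).
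\item[(H5)] In a presentably symmetric monoidal $\infty$-category, the free commutative algebra on $B$ is $\coprod_n (B^{\otimes n})_{h\Sigma_n}$. Sifted colimits of commutative algebras are computed on underlying objects (Example 3.1.3.14 and Corollary 3.2.3.2).
\end{enumerate}

\subsubsection{Size}

We fix a universe in which the models under discussion are small, and form presheaves in that universe.

\section{Review of coderelictions}\label{sec review}

In this Section all categories are ordinary. Let $\C$ be a symmetric monoidal category with sums. Let $U: \E \to \C$ be a symmetric monoidal functor from a cartesian monoidal category, with right adjoint $R$. The comonads $\bang = UR$ which arise in this way are the linear exponential comonads, and $\E$ can always be taken to be the Eilenberg-Moore category \cite{Benton, Mellies}.

\begin{notation}\label{not structure}
We write $\eps$ and $\delta$ for the counit and comultiplication of $\bang$.
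\begin{itemize}
\item The \emph{transpose} of $f: X \to RA$ is $\eps \circ Uf: UX \to A$.
\item Each $UX$ is a comonoid, with counit $w$ and comultiplication $c$. We write $\pi = (w,\eps): \bang A \to I \oplus A$.
\item As $R$ preserves finite products, $RA$ is a commutative monoid and transposition is additive. The images under $U$ of its zero and its addition are $u: I \to \bang A$ and $\nabla: \bang A \otimes \bang A \to \bang A$.
\item The morphism $m: RA \times RB \to R(A \otimes B)$ with transpose $\eps \otimes \eps$ is part of the lax monoidal structure of $R$. We also write $m$ for its image under $U$.
\end{itemize}
\end{notation}

\begin{definition}\label{def codereliction}
A \emph{codereliction} is a natural transformation $\eta_A: A \to \bang A$ satisfying
\begin{align*}
\eps \circ \eta_A &= 1_A, && \text{(linear rule)}\\
m \circ (1_{\bang A} \otimes \eta_B) &= \eta_{A \otimes B} \circ (\eps \otimes 1_B), && \text{(monoidal rule)}\\
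\delta \circ \eta_A &= \nabla \circ (\delta u \otimes \eta_{\bang A}\eta_A). && \text{(chain rule)}
\end{align*}
\end{definition}

These are the axioms of \cite{Fiore}, which are the ones categorified in \cite{FGH}. They are equivalent to those of \cite{BCS}, by \cite{BCLS}. The next Lemma explains how the chain rule arises from coalgebra structure, and motivates Definition \ref{def coherent}.

\begin{lemma}\label{lem rules}
For each $A$, let $j_A: D_A \to RA$ be a morphism of $\E$ such that $\pi \circ Uj_A$ is invertible. Suppose that $\sigma_A = Uj_A \circ (\pi \circ Uj_A)^{-1}: I \oplus A \to \bang A$ is natural in $A$. Then $\sigma_A = (u, \eta_A)$, where $\eta$ is natural and satisfies the linear rule and the chain rule.
\end{lemma}

\begin{proof}
Identify $UD_A$ with $I \oplus A$. Then the counit of $UD_A$ is the projection $\mathrm{pr}_1$, and the transpose of $j_A$ is $\mathrm{pr}_2$. The equation $\pi\sigma = 1$ gives the linear rule and shows that $\sigma_0 = u$. Naturality along $0 \to A$ then shows that the first component of $\sigma_A$ is $u$.

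The composite of $j_A$ with the unit $RA \to R\bang A$ has transpose $\sigma_A = u\,\mathrm{pr}_1 + \eta_A\mathrm{pr}_2$. The first summand is the transpose of $D_A \to 1 \to RA \to R\bang A$, where the middle map is zero. The second is the transpose of $R\eta_A \circ j_A$. Applying $U$ to the sum of these morphisms gives
\[
\delta\sigma_A = \nabla \circ (\delta u w \otimes \bang\eta_A \circ \sigma_A) \circ c = \nabla \circ (\delta u \otimes \bang\eta_A \circ \sigma_A).
\]
Restrict to $A$ and use $\bang\eta_A \circ \eta_A = \eta_{\bang A}\eta_A$.
\end{proof}

\section{Perspectives on coderelictions in higher dimensions}

The aim of this Section is to state the coherence problem precisely. We describe exponentials through their Eilenberg-Moore objects in Subsection \ref{ss models}, and define coherent coderelictions in Subsection \ref{ss modules}.

\subsection{Exponentials as Eilenberg-Moore objects}\label{ss models}

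\begin{definition}\label{def model}
A \emph{model} is a comonadic symmetric monoidal functor $U: \E \to \C$ between $\infty$-categories, where $\C$ has sums and $\E$ is cartesian monoidal. We write $R$ for its right adjoint and $\bang$ for $UR$. The model is \emph{differential} if the induced comonad on $\h\C$ admits a codereliction.
\end{definition}

The adjunction between $\h\E$ and $\h\C$ is of the kind considered in Section \ref{sec review}, so Notation \ref{not structure} applies. Note that $\h\E$ need not be the Eilenberg-Moore category of the comonad on $\h\C$.

\begin{remark}\label{rem bicat}
Let $\K$ be a symmetric monoidal bicategory with sums, and let $\bang$ be a symmetric lax monoidal pseudocomonad on $\K$. By the dual of the main theorem of \cite{Miranda}, the bicategory $\K^{\bang}$ of pseudocoalgebras is symmetric monoidal, and so is the forgetful pseudofunctor $U: \K^{\bang} \to \K$. Suppose that the lifted tensor product is cartesian, as for the linear exponential pseudocomonads in Section 4 of \cite{FGH}.

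Discard the non-invertible $2$-cells of $\K^{\bang}$ and $\K$, to obtain $(2,1)$-categories $\E$ and $\C$. Symmetric monoidal bicategories and their morphisms correspond to $E_\infty$-monoids in bicategories and their morphisms \cite[Theorem 1.1]{Stenzel}. So $U: \E \to \C$ is a symmetric monoidal functor of $\infty$-categories. It is conservative and creates $U$-split descent objects \cite{LMV}, so it is comonadic by (H3). Thus it is a model.
\end{remark}

\subsection{Coderelictions as modules}\label{ss modules}

Fix a model. By (H2), $R$ is lax symmetric monoidal. Hence $\Aff = RI$ is a commutative monoid in $\E$ under $m$, which we think of as the multiplicative monoid of scalars. For a finite set $S$ we put $H = \bang I$ and $H_S = U(\Aff^S) = H^{\otimes S}$.

\begin{definition}\label{def scalars}
A \emph{system of scalars indexed by $S$} is a lax symmetric monoidal functor $\rho: \A \to \E$ together with an equivalence of commutative monoids $\rho(I) \simeq \Aff^S$. By (H1), $\rho$ is a commutative algebra in $\Fun(\A, \Psh(\E))$. We write $\E_\rho$ for the $\infty$-category of those $\rho$-modules whose values are representable. Similarly, $\C_\rho$ consists of the $U\rho$-modules in $\Fun(\A, \Psh(\C))$ whose values are representable.
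\end{definition}

An object of $\E_\rho$ is thus a functor $Y: \A \to \E$ with a coherent action $\rho(A) \times Y(B) \to Y(A \otimes B)$. Taking $A = I$, each value of an object of $\C_\rho$ is an $H_S$-module. We need two examples. In the first, $a: \A \to \C$ is a symmetric monoidal functor, $\rho = Ra$, and $S$ has one element. In the second, $\A$ is terminal and $\rho = \Aff^S$. The proof of the next Proposition is deferred to Appendix \ref{app modules}.

\begin{proposition}\label{prop modules}
Let $\rho$ be a system of scalars.
\begin{enumerate}
\item Composition with $U$ defines a comonadic functor $U: \E_\rho \to \C_\rho$, whose right adjoint is given by composition with $R$. For $G \in \C_\rho$, the action on $RG$ has transpose
\[
U\rho(A) \otimes \bang G(B) \xrightarrow{1 \otimes \eps} U\rho(A) \otimes G(B) \longrightarrow G(A \otimes B).
\]
\item Each morphism $x: I \to H_S$ induces a natural endomorphism of the identity functor of $\C_\rho$. On each module $G(A)$ it is multiplication by $x$.
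\end{enumerate}
\end{proposition}

Take $\rho = Ra$. Both $w: \bang a \to I$ and $\eps: \bang a \to a$ are monoidal transformations. They make the constant functor $I$ and the functor $a$ into objects of $\C_\rho$. Their product $I \oplus a$ has action $w \oplus (\eps \otimes 1)$, and $\pi: \bang a \to I \oplus a$ is a morphism of $\C_\rho$.

\begin{definition}\label{def coherent}
A \emph{coherent codereliction along $a$} is a morphism $j: D \to Ra$ in $\E_{Ra}$ such that $\pi \circ Uj: UD \to I \oplus a$ is an equivalence. These objects of the slice over $Ra$, with the equivalences between them, form the \emph{space of coherent coderelictions along $a$}. When $a$ is the identity of $\C$, we speak simply of a \emph{coherent codereliction}.
\end{definition}

\begin{remark}\label{rem unpack}
Equivalently, a coherent codereliction is a lift $D$ of the module $I \oplus (-)$ along $U$, with an identification of the module map $w: UD \to I$ with the first projection. The morphism $j$ is recovered from the second projection by transposition. In the context of Remark \ref{rem bicat}, the lift consists of the following data.
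\begin{itemize}
\item A pseudocoalgebra structure on $I \oplus A$, pseudonatural in $A$. Its counit and coassociativity constraints account for the linear rule and the chain rule.
\item A pseudomorphism structure on $w \oplus (\eps \otimes 1): \bang A \otimes (I \oplus B) \to I \oplus (A \otimes B)$, where the source is a tensor product of pseudocoalgebras. This accounts for the monoidal rule.
\end{itemize}
The conditions are the axioms for pseudocoalgebras and pseudomorphisms, and the requirement that the pseudonaturality, associativity and unit constraints of the action are $2$-cells of pseudocoalgebras.
\end{remark}

\begin{example}
The module structure cannot be omitted, even in dimension one. Let $\C$ be the opposite of the category of vector spaces over a field $k$. Let $\E$ be the opposite of the category of commutative $k$-algebras equipped with an endomorphism. For each $\lambda \in k$, give the square-zero extension $k \oplus A$ the endomorphism $1 \oplus \lambda$. This defines a functor $D_\lambda: \C \to \E$ and a natural transformation $j: D_\lambda \to R$ with $\pi \circ Uj = 1$. Different values of $\lambda$ give non-isomorphic functors.
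\end{example}

\section{Interaction between the exponential and scalar multiplication}\label{sec scalars}

This Section contains the calculations which use the rules of Definition \ref{def codereliction}. We fix a differential model and a codereliction $\eta$ on $\h\C$, and we work entirely in $\h\C$ and $\h\E$. A \emph{module} is a module over the commutative monoid $H_S$ in $\h\C$. Modules are tensored using $c: H_S \to H_S \otimes H_S$. For $x: I \to H_S$ and a module $Y$, we write $x_Y: Y \to Y$ for multiplication by $x$.

\subsection{Homogeneous components}

Put $e_0 = u: I \to H$ and $e_1 = \eta_I: I \to H$.

\begin{lemma}\label{lem idempotents}
\hspace{1mm}
\begin{enumerate}
\item For the action $m$ of $H$ on $\bang A$, multiplication by $e_0$ is $uw$ and multiplication by $e_1$ is $\eta_A\eps$.
\item We have $we_0 = \eps e_1 = 1$ and $we_1 = \eps e_0 = 0$.
\item We have $ce_0 = e_0 \otimes e_0$ and $ce_1 = e_1 \otimes e_0 + e_0 \otimes e_1$.
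\end{enumerate}
\end{lemma}

\begin{proof}
For part (1), the morphism $m \circ (0 \times 1): RA \to RA$ has transpose zero, so $U$ sends it to $uw$. The statement about $e_1$ is the monoidal rule with $B = I$.

For part (2), $e_0$ is the image of the point $0: 1 \to \Aff$, and $\eps e_1 = 1$ is the linear rule. Under $\bang 0 \cong I$, the morphism $w$ is $\bang(I \to 0)$. So $we_1$ factors through $0$ by naturality of $\eta$.

For part (3), the first equation holds because $e_0$ is the image of a point. Under $\bang(I \oplus I) \cong H \otimes H$, the morphism $c$ is $\bang(\iota_1 + \iota_2)$, where $\iota_1$ and $\iota_2$ are the inclusions. Naturality gives $ce_1 = \eta_{I \oplus I}(\iota_1 + \iota_2) = \bang\iota_1 \circ e_1 + \bang\iota_2 \circ e_1$. Finally $\bang\iota_1 = 1 \otimes e_0$ and $\bang\iota_2 = e_0 \otimes 1$.
\end{proof}

For $T \subseteq S$, let $\chi_T: H_S \to I$ be the tensor product of $\eps$ in the factors indexed by $T$ and $w$ in the others. This is a monoid morphism. We write $B[T]$ for an object $B$ on which $H_S$ acts through $\chi_T$. Let $e_T: I \to H_S$ be the tensor product of $e_1$ in the factors indexed by $T$ and $e_0$ in the others.

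By Lemma \ref{lem idempotents}, multiplication by $e_T$ on $H_S$ is $e_T\chi_T$. Moreover $\chi_Te_{T'}$ is $1$ if $T = T'$ and $0$ otherwise. So the $e_T$ are orthogonal idempotents, and their sum
\[
p = \sum_{T \subseteq S} e_T = (e_0 + e_1)^{\otimes S}
\]
is idempotent.

\begin{definition}\label{def jets}
For a module $Y$, let $Y_T$ be the image of $(e_T)_Y$ in the idempotent completion of $\h\C$.
\begin{enumerate}
\item $Y$ is \emph{split} if every $Y_T$ is isomorphic to an object of $\h\C$.
\item $Y$ is \emph{multilinear} if it is split and $p_Y = 1$.
\item A module map $f: Y \to Y'$ is a \emph{jet equivalence} if every $f_T: Y_T \to Y'_T$ is invertible.
\end{enumerate}
\end{definition}

Equivalently, $f$ is a jet equivalence if there is a morphism $g$ of $\h\C$ with $gf = p_Y$ and $fg = p_{Y'}$. The source of a jet equivalence is split if and only if its target is. The action on $Y_T$ is through $\chi_T$. Hence for split $Y$, the inclusion $\bigoplus_T Y_T[T] \to Y$ is a jet equivalence from a multilinear module. Any jet equivalence between multilinear modules is invertible.

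\begin{lemma}\label{lem Leibniz}
There are natural isomorphisms $(Y \otimes Y')_T \cong \bigoplus_{T = T' \sqcup T''} Y_{T'} \otimes Y'_{T''}$. In particular, split modules and jet equivalences are closed under $\otimes$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem idempotents} part (3), $ce_T$ is the sum of the orthogonal idempotents $e_{T'} \otimes e_{T''}$.
\end{proof}

\subsection{The chain rule}

Let $Y$ be a module with action $\alpha$. Then $\Aff^S$ acts on $RY$ by the morphism with transpose $\alpha \circ (1 \otimes \eps)$, and this makes $\bang Y$ a module. The construction is functorial, and it agrees with the one in Proposition \ref{prop modules} part (1).

\begin{lemma}\label{lem key}
For every module $Y$ we have $\bang(p_Y) \circ p_{\bang Y} = p_{\bang Y}$.
\end{lemma}

\begin{proof}
Suppose first that $S$ has one element, so that $p = e_0 + e_1$. Let $q = p_H$, and note that $qe_0 = e_0$ and $qe_1 = e_1$. The morphism $\delta e_0$ is the image of the point of $RH$ with transpose $e_0$. So $\bang q \circ \delta e_0 = \delta e_0$. By the chain rule and naturality of $\nabla$ and $\eta$,
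\[
\bang q \circ \delta e_1 = \nabla \circ (\bang q \circ \delta e_0 \otimes \eta_H qe_1) = \nabla \circ (\delta e_0 \otimes \eta_H e_1) = \delta e_1.
\]
Adding these equations gives $\bang q \circ \delta p = \delta p$.

Comparing transposes shows that the action on $RY$ is the composite
\[
\Aff \times RY \longrightarrow RH \times RY \xrightarrow{m} R(H \otimes Y) \xrightarrow{R\alpha} RY,
\]
whose first map is given by the unit of the adjunction. Hence $p_{\bang Y} = \bang\alpha \circ m \circ (\delta p \otimes 1)$. Since $p_Y \circ \alpha = \alpha \circ (q \otimes 1)$, naturality of $m$ gives
\[
\bang(p_Y) \circ p_{\bang Y} = \bang\alpha \circ m \circ (\bang q \circ \delta p \otimes 1) = p_{\bang Y}.
\]

In general $p$ is the product of commuting elements $p^s$, where $p^s$ is the image of $e_0 + e_1$ under the inclusion of the factor indexed by $s \in S$. Restricting the action to this factor, the first case gives $\bang(p^s_Y) \circ p^s_{\bang Y} = p^s_{\bang Y}$. Hence $\bang(p^s_Y) \circ p_{\bang Y} = p_{\bang Y}$ for every $s$, and the result follows.
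\end{proof}

\begin{proposition}\label{prop chain}
\hspace{1mm}
\begin{enumerate}
\item If $f$ is a jet equivalence, then so is $\bang f$.
\item We have $\bang(B[\emptyset]) = (\bang B)[\emptyset]$. For $T \neq \emptyset$, the module map $\pi: \bang(B[T]) \to I[\emptyset] \oplus B[T]$ is a jet equivalence.
\item If $Y$ is split then so is $\bang Y$, and
\[
(\bang Y)_T \cong \bang(Y_\emptyset) \otimes \bigoplus_{\Pi} \bigotimes_{P \in \Pi} Y_P,
\]
where $\Pi$ runs over the partitions of $T$ into non-empty subsets.
\end{enumerate}
\end{proposition}

\begin{proof}
For part (1), choose $g$ with $gf = p_Y$ and $fg = p_{Y'}$, and put $g' = p_{\bang Y} \circ \bang g \circ p_{\bang Y'}$. Since $\bang f$ is a module map, Lemma \ref{lem key} gives
\[
g' \circ \bang f = p_{\bang Y} \circ \bang(p_Y) \circ p_{\bang Y} = p_{\bang Y}.
\]
In the same way $\bang f \circ g' = p_{\bang Y'}$.

For part (2), let $\mu: \Aff^S \to \Aff$ multiply the coordinates indexed by $T$. Then $\chi_T = \eps \circ U\mu$, so $\Aff^S$ acts on $R(B[T])$ through $\mu$ and $m$. This action is trivial if $T$ is empty. Otherwise, Lemma \ref{lem idempotents} shows that $U\mu \circ e_{T'}$ is $e_1$ for $T' = T$, is $e_0$ for $T' = \emptyset$, and is $0$ in all other cases. Now apply Lemma \ref{lem idempotents} part (1).

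For part (3), we may replace $Y$ by $\bigoplus_P Y_P[P]$ using part (1). As $R$ preserves products, the module $\bang Y$ is then $\bigotimes_P \bang(Y_P[P])$. Apply part (2) and Lemma \ref{lem Leibniz}.
\end{proof}

\section{Lifting coderelictions from the homotopy category}

We now return to $\infty$-categories. In Subsection \ref{ss coreflect} we turn Proposition \ref{prop chain} into a coreflection on coalgebras. We deduce the main theorem in Subsection \ref{ss main}, and its bicategorical form in Subsection \ref{ss bicat}.

\subsection{Coreflections of coalgebras}\label{ss coreflect}

An idempotent in a homotopy category need not lift to a coherent idempotent. The next Lemma lets us avoid this issue.

\begin{lemma}\label{lem tower}
Let $i: Z \to Y$ and $r: Y \to Z$ be morphisms in an $\infty$-category with $ri \simeq 1$, and let $q \simeq ir$. The tower $\cdots \xrightarrow{q} Y \xrightarrow{q} Y$ has limit $Z$, with first projection $i$. The sequence $Y \xrightarrow{q} Y \xrightarrow{q} \cdots$ has colimit $Z$, with first coprojection $r$. Both are preserved by every functor.
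\end{lemma}

\begin{proof}
A tower is determined up to equivalence by the homotopy classes of its transition maps. So the given tower is equivalent to a cofinal subtower of the one whose transition maps are alternately $i$ and $r$. The copies of $Z$ form another cofinal subtower, whose transition maps are equivalences. The statement about the sequence is dual.
\end{proof}

Fix a differential model, a codereliction on $\h\C$, and a system of scalars $\rho$. We call $G \in \C_\rho$ \emph{split} or \emph{multilinear} if every module $G(A)$ is so. We call a morphism of $\C_\rho$ a \emph{jet equivalence} if all its components are. Write $\C_\rho^{\ml} \subseteq \C_\rho^{\spl}$ for the full subcategories of multilinear and split objects, and $\E_\rho^{\ml} \subseteq \E_\rho^{\spl}$ for their preimages under $U$.

\begin{lemma}\label{lem coreflect}
The inclusion $\C_\rho^{\ml} \subseteq \C_\rho^{\spl}$ has a right adjoint $\tau$. The morphisms inverted by $\tau$ are exactly the jet equivalences.
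\end{lemma}

\begin{proof}
By Proposition \ref{prop modules} part (2), a representative of $p$ gives a natural endomorphism $p_G: G \to G$. For split $G$, let $\tau G$ be the limit of the tower $\cdots \to G \to G$ of copies of $p_G$, formed among all $U\rho$-modules. Such limits are pointwise. By Lemma \ref{lem tower}, each $\tau G(A)$ is representable, and $\tau G(A) \to G(A)$ is the inclusion of the image of $p$. So $\tau G$ is multilinear and $\tau G \to G$ is a jet equivalence.

Let $F$ be multilinear. Then $\Map(F, \tau G)$ is the limit of a tower of copies of $\Map(F,G)$, along composition with $p_G$. By naturality, this transition map is homotopic to composition with $p_F$. Each component of $p_F$ is homotopic to an identity, so $p_F$ is an equivalence. Hence $\Map(F, \tau G) \to \Map(F,G)$ is an equivalence. Finally, $\tau f$ is pointwise the map induced by $f$ between the images of $p$, which gives the last statement.
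\end{proof}

The proof of the following general Lemma is given in Appendix \ref{app lift}.

\begin{lemma}\label{lem lift}
Let $U: \mathcal{X} \to \mathcal{Y}$ be comonadic, and let $\mathcal{Y}_0 \subseteq \mathcal{Y}$ be a coreflective full subcategory. Suppose that the comonad preserves the morphisms which the coreflection inverts. Then $U^{-1}\mathcal{Y}_0$ is coreflective in $\mathcal{X}$, and a morphism $j$ is a coreflection into $U^{-1}\mathcal{Y}_0$ if and only if $Uj$ is a coreflection into $\mathcal{Y}_0$.
\end{lemma}

\begin{proposition}\label{prop coalgebra coreflect}
The subcategory $\E_\rho^{\ml}$ is coreflective in $\E_\rho^{\spl}$. A morphism $j: D \to Y$ of $\E_\rho^{\spl}$ is a coreflection if and only if $UD$ is multilinear and $Uj$ is a jet equivalence.
\end{proposition}

\begin{proof}
By Proposition \ref{prop modules}, $\E_\rho$ is comonadic over $\C_\rho$, and the comonad applies $\bang$ pointwise. By Proposition \ref{prop chain} this comonad preserves split objects and jet equivalences. So $\E_\rho^{\spl}$ is comonadic over $\C_\rho^{\spl}$, and Lemmas \ref{lem coreflect} and \ref{lem lift} apply.
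\end{proof}

\subsection{Existence and uniqueness of coherent coderelictions}\label{ss main}

\begin{theorem}\label{thm main}
Let $U: \E \to \C$ be a model.
\begin{enumerate}
\item If it has a coherent codereliction, then it is differential.
\item Suppose that $\eta$ is a codereliction on $\h\C$. For every symmetric monoidal functor $a: \A \to \C$, the space of coherent coderelictions along $a$ is contractible. For any point $j$ of this space, the components of $Uj \circ (\pi \circ Uj)^{-1}$ are homotopic to $(u, \eta_{aA})$.
\end{enumerate}
\end{theorem}

\begin{proof}
For part (1), let $j$ be a coherent codereliction and put $\sigma = Uj \circ (\pi \circ Uj)^{-1}$. Apply Lemma \ref{lem rules} to the homotopy categories. It gives $\sigma = (u,\eta)$, where $\eta$ is natural and satisfies the linear and chain rules. Since $\sigma$ is a morphism of modules, we have
\[
m \circ (1 \otimes \sigma_B) = \sigma_{A \otimes B} \circ (w \oplus (\eps \otimes 1))
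\]
in $\h\C$. The restriction of this equation to $\bang A \otimes B$ is the monoidal rule.

For part (2), take $\rho = Ra$ and $S = \{s\}$. The value of $U\rho$ at $A$ is the module $\bang(aA[S])$, and the value of $I \oplus a$ is $I[\emptyset] \oplus aA[S]$. By Proposition \ref{prop chain} part (2), $U\rho$ is split and $\pi$ is a jet equivalence onto a multilinear object.

Consider any morphism $j: D \to Ra$ of $\E_\rho$. If $\pi \circ Uj$ is an equivalence, then $UD$ is multilinear and $Uj$ is a jet equivalence. Conversely, if these two conditions hold, then $\pi \circ Uj$ is a jet equivalence between multilinear objects, so it is an equivalence. By Proposition \ref{prop coalgebra coreflect}, the coherent coderelictions along $a$ are therefore exactly the coreflections of $Ra$ into $\E_\rho^{\ml}$. A coreflection exists by the same Proposition. Coreflections are the terminal objects of an $\infty$-category, so they form a contractible space.

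Finally, let $\sigma = Uj \circ (\pi \circ Uj)^{-1}$. It is a module map out of a multilinear module, so $p \circ \sigma = \sigma$ in $\h\C$. By Lemma \ref{lem idempotents} part (1), $p$ acts as $(u,\eta) \circ \pi$. Hence $\sigma = (u,\eta) \circ \pi \circ \sigma = (u,\eta)$.
\end{proof}

A \emph{morphism of models} from $U: \E \to \C$ to $U': \E' \to \C'$ consists of symmetric monoidal functors $\psi: \E \to \E'$ and $\phi: \C \to \C'$ with a monoidal equivalence $U'\psi \simeq \phi U$. We require that $\phi$ preserves biproducts and that the mate $\psi R \to R'\phi$ is invertible.

\begin{corollary}\label{cor morphisms}
Let $(\psi,\phi)$ be a morphism between differential models, with coherent coderelictions $D \to R$ and $D' \to R'$. The space of equivalences of modules $\psi D \simeq D'\phi$ over $R'\phi$ is contractible.
\end{corollary}

\begin{proof}
Both $\psi D \to \psi R \simeq R'\phi$ and $D'\phi \to R'\phi$ are coherent coderelictions along $\phi$.
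\end{proof}

\subsection{Coderelictions in bicategories}\label{ss bicat}

\begin{corollary}\label{cor bicat}
Let $\K$ and $\bang$ be as in Remark \ref{rem bicat}. Suppose given $1$-cells $\eta_A: A \to \bang A$ for which the naturality squares and the three rules of Definition \ref{def codereliction} commute up to unspecified invertible $2$-cells.
\begin{enumerate}
\item There is a coherent codereliction $j: D \to R$ inducing the $1$-cells $\eta_A$ up to isomorphism. It is unique up to an equivalence, which is itself unique up to a unique isomorphism.
\item $D$ extends uniquely to a pseudofunctor $\K \to \K^{\bang}$ lying over $I \oplus (-)$. Both $j$ and the action on $D$ are natural with respect to all $2$-cells of $\K$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is Theorem \ref{thm main}. For part (2), identify $UD$ with $I \oplus (-)$, and put $\sigma = Uj$. An endomorphism of the free module $UR$ is determined by its value on the unit $I \to \bang I$. For $\sigma\pi$ this value is $e_0 + e_1 = p$. So $\sigma\pi$ is isomorphic to multiplication by $p$, as a pseudonatural transformation on $\C$. Multiplication by $p$ is built from $m$, so it is natural with respect to all $2$-cells of $\K$. Hence so is $\sigma\pi$.

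Let $\theta: f \Rightarrow g: A \to B$ be a $2$-cell. Since $\pi_A\sigma_A \cong 1$, precomposition with $\pi_A$ is faithful on $2$-cells. As $\pi$ is natural at $\theta$, precomposition with $\pi_A$ turns the naturality equation for $\sigma$ at $\theta$ into the one for $\sigma\pi$. Thus $\sigma$ is natural at $\theta$.

The coaction on $I \oplus A$ is isomorphic to $\bang\pi \circ \delta \circ \sigma$ as a pseudonatural transformation, so it too is natural at $\theta$. This says that $1 \oplus \theta$ is a $2$-cell of pseudocoalgebras $Df \Rightarrow Dg$, which defines the extension. Its uniqueness and the remaining equations can be checked after applying $U$, which is faithful on $2$-cells. There they are the pseudofunctoriality of $I \oplus (-)$ and the naturality of $\sigma$ and of $w \oplus (\eps \otimes 1)$.
\end{proof}

\begin{remark}
A codereliction in the sense of Section 7 of \cite{FGH} satisfies the hypothesis of Corollary \ref{cor bicat}. This includes the one on profunctors in Section 8 of that paper. The Corollary needs no coproducts in the hom-categories. It does not assert that an arbitrary choice of $2$-cells is coherent. They may have to be replaced, as when an equivalence is improved to an adjoint equivalence.
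\end{remark}

\section{Higher derivatives}

Derivatives of order $n$ are described by products of $n$ first order neighbourhoods, and by maps between such products. In this Section we describe the $\infty$-categories of coalgebras in which these live. Subsection \ref{ss graded} introduces graded comonoids, Subsection \ref{ss higher} proves the comparison, and Subsection \ref{ss free} treats free exponentials.

\subsection{Graded comonoids}\label{ss graded}

Let $\C[x_S]$ be obtained from $\C$ by freely adjoining objects $x_s$ for $s \in S$, among symmetric monoidal $\infty$-categories with sums. Its objects are finite sums of objects $B \otimes x^n$ with $n \in \mathbb{N}^S$. Mapping spaces between different degrees $n$ are contractible. In a square-free degree $x^T$, where $T \subseteq S$, we have a copy of $\C$.

The other degrees span a tensor ideal. Discarding them gives a symmetric monoidal functor $\C[x_S] \to \C\langle S\rangle$, whose evident section is both left and right adjoint to it. As an $\infty$-category $\C\langle S\rangle$ is $\prod_{T \subseteq S} \C$, and
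\[
(B \otimes B')_T = \bigoplus_{T = T' \sqcup T''} B_{T'} \otimes B'_{T''}.
\]
Its comonoids are analogues of comonoids in species \cite{AM}. They are defined without reference to an exponential. The next Lemma is proved in Appendix \ref{app comonoids}.

\begin{lemma}\label{lem comonoids}
Let $\V$ be a symmetric monoidal $\infty$-category with sums.
\begin{enumerate}
\item If $B \otimes B \simeq 0$, then a cofree comonoid on $B$ exists. A comonoid $K$ with a morphism $f: K \to B$ is cofree if and only if $(w,f): K \to I \oplus B$ is an equivalence.
\item The forgetful functor $\Comon(\V) \to \V$ is conservative, and it creates limits of cosimplicial objects which are split in $\V$.
\end{enumerate}
\end{lemma}

Fix a differential model, and take $\A$ terminal and $\rho = \Aff^S$. Then $\E_\rho$ consists of the coalgebras with an action of $\Aff^S$, and $\C_\rho$ consists of the $H_S$-modules. Since $H_S$ is a cocommutative bialgebra, $\C_\rho$ is symmetric monoidal. In dimension two this is the theorem of \cite{Miranda} for the opmonoidal pseudomonad $H_S \otimes (-)$. For $\infty$-categories see Section 2.2 of \cite{Raksit}. The construction is natural for symmetric monoidal functors and for morphisms of bialgebras. Hence $\E_\rho$ is cartesian monoidal, and both $U: \E_\rho \to \C_\rho$ and the trivial action functor $\C \to \C_\rho$ are symmetric monoidal.

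By Lemma \ref{lem Leibniz} and the dual of (H4), $\C_\rho^{\ml}$ has a symmetric monoidal structure for which $\tau: \C_\rho^{\spl} \to \C_\rho^{\ml}$ is symmetric monoidal. The notation $B[T]$ makes sense in $\C_\rho$, since $\chi_T$ is a morphism of commutative monoids in $\C$.

\begin{lemma}\label{lem graded}
There is a symmetric monoidal equivalence $\C\langle S\rangle \simeq \C_\rho^{\ml}$ sending $B \otimes x^T$ to $B[T]$.
\end{lemma}

\begin{proof}
The trivial action functor and the objects $I[\{s\}]$ determine a symmetric monoidal functor $\C[x_S] \to \C_\rho^{\spl}$. By Lemma \ref{lem Leibniz}, its composite with $\tau$ sends the degrees which are not square-free to zero. It therefore descends to $\C\langle S\rangle$, where it sends $B \otimes x^T$ to $B[T]$.

Consider the sequence of copies of the free module $H_S \otimes B$, along multiplication by $e_T$. Since $\chi_Te_T \simeq 1$, the module map $\chi_T \otimes B$ extends to a cocone with vertex $B[T]$. This is a colimit by Lemma \ref{lem tower}. For split $Y$, a second application of that Lemma gives
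\[
\Map_{\C_\rho}(B[T], Y) \simeq \lim\big(\cdots \xrightarrow{e_T} \Map_\C(B,Y) \xrightarrow{e_T} \Map_\C(B,Y)\big) \simeq \Map_\C(B, Y_T).
\]
Taking $Y = B'[T']$ shows that the functor is fully faithful. Taking $B = Y_T$ gives a map $\bigoplus_T Y_T[T] \to Y$, which is an equivalence when $Y$ is multilinear.
\end{proof}

\subsection{Thickenings of coalgebras and of comonoids}\label{ss higher}

The subcategory $\E_\rho^{\spl}$ is closed under finite products, and each of its objects is a comonoid through the diagonal. So the symmetric monoidal functor $\tau U$ induces a functor
\[
\Psi: \E_\rho^{\spl} \longrightarrow \Comon(\C\langle S\rangle)
\]
which preserves finite products. Give an object $X \in \E$ the trivial action. Then $\Psi X$ is the comonoid $UX$, placed in degree $\emptyset$.

\begin{definition}
A \emph{thickening of the coalgebra $X$} is a morphism $Y \to X$ of $\E_\rho^{\ml}$ whose image under $U$ is an equivalence in degree $\emptyset$. A \emph{thickening of the comonoid $UX$} is a morphism $K \to \Psi X$ of $\Comon(\C\langle S\rangle)$ which is an equivalence in degree $\emptyset$. These span full subcategories $\mathbf{Th}_S(X)$ and $\mathbf{Th}_S(UX)$ of the respective slices.
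\end{definition}

\begin{theorem}\label{thm higher}
In a differential model, $\Psi: \mathbf{Th}_S(X) \to \mathbf{Th}_S(UX)$ is an equivalence of $\infty$-categories, for every finite set $S$ and every coalgebra $X$.
\end{theorem}

\begin{proof}
Let $\C_+ \subseteq \C\langle S\rangle$ consist of the objects which vanish in degree $\emptyset$. Taking the components of non-empty degree gives functors $V: \mathbf{Th}_S(X) \to \C_+$ and $V': \mathbf{Th}_S(UX) \to \C_+$ with $V'\Psi \simeq V$. We show that both are comonadic, and that $\Psi$ commutes with their right adjoints.

Let $B \in \C_+$, regarded as an object of $\C_\rho^{\ml}$. By Proposition \ref{prop chain} part (3), $X \times RB$ is split, and its component of degree $\emptyset$ is $UX$. So its coreflection $QB$ into $\E_\rho^{\ml}$, which exists by Proposition \ref{prop coalgebra coreflect}, is a thickening of $X$. For any thickening $Y$ we have
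\[
\Map_{/X}(Y, QB) \simeq \Map_{\E_\rho}(Y, RB) \simeq \Map_{\C_\rho}(UY, B) \simeq \Map_{\C_+}(VY, B).
\]
Thus $Q$ is right adjoint to $V$.

Since $\Psi$ inverts coreflections and preserves products, we have
\[
\Psi QB \simeq \Psi X \times \prod_{T \neq \emptyset} \Psi R(B_T[T]).
\]
The object $B_T[T]$ has tensor square zero in $\C\langle S\rangle$. By Proposition \ref{prop chain} part (2) and Lemma \ref{lem comonoids} part (1), the map $\tau\eps$ exhibits $\Psi R(B_T[T])$ as the cofree comonoid on $B_T[T]$. The product of these is then the cofree comonoid on $B$. Hence $\Map_{/\Psi X}(K, \Psi QB) \simeq \Map_{\C_+}(V'K, B)$ for any thickening $K$ of $UX$. So $\Psi Q$ is right adjoint to $V'$, with the same counit.

Both $V$ and $V'$ are conservative, because a morphism of thickenings is an equivalence in degree $\emptyset$. Let $Y^\bullet$ be a $V$-split cosimplicial thickening of $X$. Its component of degree $\emptyset$ is constant at $UX$, so $UY^\bullet$ is split in $\C\langle S\rangle$ and hence in $\C_\rho$. By Proposition \ref{prop modules} and (H3), $Y^\bullet$ has a limit in $\E_\rho$ which $U$ preserves. This limit is a thickening of $X$. It is also the limit in the slice, since the simplex category is weakly contractible. So $V$ is comonadic by (H3). The same argument applies to $V'$, using Lemma \ref{lem comonoids} part (2).

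Thus $\Psi$ is a functor between comonadic $\infty$-categories over $\C_+$ which induces an equivalence of comonads. It is therefore an equivalence.
\end{proof}

\begin{remark}
For $X = 1$, the $\infty$-category $\mathbf{Th}_S(UX)$ does not depend on the exponential. It contains the tensor products of the comonoids $I \oplus B \otimes x^T$ whose non-empty degrees $T$ are pairwise disjoint. For example, the morphism of coalgebras
\[
\prod_{s \in S} D(A_s) \longrightarrow D\Big(\bigotimes_{s \in S} A_s\Big),
\]
which describes a mixed partial derivative, corresponds to a morphism of graded comonoids. The same is true of every homotopy and higher homotopy between homogeneous maps of this kind. In a bicategory, every equation between the resulting invertible $2$-cells can be checked in symmetric pseudocomonoids.
\end{remark}

\subsection{Free exponentials}\label{ss free}

\begin{corollary}\label{cor Lafont}
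Let $\C$ be a symmetric monoidal $\infty$-category with sums, in which cofree comonoids exist. Then $\Comon(\C) \to \C$ is a model, and its space of coherent coderelictions is contractible.
\end{corollary}

\begin{proof}
It is a model by Lemma \ref{lem comonoids} part (2) and (H3). By Theorem \ref{thm main}, it suffices to find a codereliction on $\h\C$.

Take $S$ to have one element. The section $\C\langle S\rangle \to \C[x]$ is oplax symmetric monoidal, being left adjoint to a symmetric monoidal functor. Composing it with evaluation at $x = I$ gives an oplax symmetric monoidal functor $\Sigma: \C\langle S\rangle \to \C$, which adds the two components. Its structure map is invertible when one factor lies in degree $\emptyset$.

Let $K_A$ be the cofree comonoid on $A \otimes x$ given by Lemma \ref{lem comonoids} part (1). Then $D_A = \Sigma K_A$ is a comonoid structure on $I \oplus A$, functorial in $A$. Let $j_A: D_A \to RA$ have transpose $\mathrm{pr}_2$. Lemma \ref{lem rules} gives a natural $\eta$ satisfying the linear and chain rules.

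Place $RA$ in degree $\emptyset$. By cofreeness, $\eps \otimes \mathrm{pr}_2$ induces a comonoid map $RA \otimes K_B \to K_{A \otimes B}$. Applying $\Sigma$ gives a comonoid map $RA \times D_B \to D_{A \otimes B}$ with underlying morphism $w \oplus (\eps \otimes 1)$. Its composite with $j_{A \otimes B}$ has the same transpose as $m \circ (1 \times j_B)$, so the two are homotopic. Restricting to $\bang A \otimes B$ gives the monoidal rule.
\end{proof}

\section{Conclusions and future directions}

We have expressed differentiation in terms of the monoidal structure on Eilenberg-Moore coalgebras, and shown that it adds no coherence data to a model of linear logic. Once the exponential is coherent, the existence of a codereliction is decided in the homotopy category, and the codereliction is then essentially unique. The homogeneous maps which describe higher derivatives are governed by commutative comonoids.

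Our results have three limitations. First, the exponential itself is assumed to be coherent. We do not claim that a linear exponential comonad on a homotopy category lifts.

Second, Theorem \ref{thm higher} concerns maps which are homogeneous for a fixed grading. In the one-dimensional setting the coalgebras carry tangent structure under a mild completeness assumption \cite{CLL}. A tangent $\infty$-category in the sense of \cite{BBC} involves all morphisms of Weil algebras, including inhomogeneous ones. We expect differential models to give examples, but we have not proved this.

Finally, non-invertible $2$-cells are treated only for bicategories, in Corollary \ref{cor bicat}. The calculations of Section \ref{sec scalars} do not depend on the enrichment. An extension to $(\infty,n)$-categories should therefore follow from an enriched form of Proposition \ref{prop modules}.

\section{Appendix}

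\subsection{Proposition \ref{prop modules}}\label{app modules}

\begin{proof}
Left Kan extension along $U$ is a symmetric monoidal left adjoint $\Psh(\E) \to \Psh(\C)$ which extends $U$. Its right adjoint is restriction along $U$, which extends $R$. By (H1) and (H2), these induce a symmetric monoidal adjunction between $\Fun(\A,\Psh(\E))$ and $\Fun(\A,\Psh(\C))$, and hence an adjunction between $\rho$-modules and $U\rho$-modules. The right adjoint on modules applies the lax monoidal right adjoint and then restricts along the unit $\rho \to RU\rho$. This gives the stated action. Both functors preserve representable values, so they restrict to $\E_\rho$ and $\C_\rho$.

We check (H3). Equivalences of modules are detected pointwise, so $U: \E_\rho \to \C_\rho$ is conservative. Let $Y^\bullet$ be a $U$-split cosimplicial object of $\E_\rho$. Each $Y^\bullet(A)$ is $U$-split, so it has a limit in $\E$ which $U$ preserves. Limits of modules are pointwise, and Yoneda embeddings preserve limits. Hence the limit of $Y^\bullet$ among all $\rho$-modules lies in $\E_\rho$ and is preserved by $U$. This proves part (1).

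For part (2), the modules over the commutative algebra $U\rho$ form a symmetric monoidal $\infty$-category with unit $U\rho$. The endomorphisms of this unit are the maps from the unit of Day convolution to $U\rho$, and these form the space $\Map_\C(I, U\rho(I)) \simeq \Map_\C(I,H_S)$. Tensoring with the endomorphism corresponding to $x$ gives the required natural transformation.
\end{proof}

\subsection{Lemma \ref{lem lift}}\label{app lift}

\begin{proof}
Pass to opposite categories, so that we have a monad $M$ on $\mathcal{Y}^{\op}$ and a reflection $L$. Let $\mathcal{N}$ be the full monoidal subcategory of endofunctors of $\mathcal{Y}^{\op}$ which preserve the morphisms inverted by $L$. Then $M$ is an algebra in $\mathcal{N}$, and $\mathcal{X}^{\op}$ is the $\infty$-category of $M$-modules in $\mathcal{Y}^{\op}$.

The action of $\mathcal{N}$ on $\mathcal{Y}^{\op}$ is an $\mathcal{O}$-monoidal $\infty$-category, where $\mathcal{O}$ is the operad for an algebra and a left module. The identity reflection of $\mathcal{N}$ and the reflection $L$ satisfy the hypothesis of (H4). Take $\mathcal{O}$-algebras in the resulting adjunction over $\mathcal{O}$. Its unit is an equivalence on the algebra part, so it restricts to an adjunction on $M$-modules. Hence the $M$-modules with underlying object in $\mathcal{Y}_0^{\op}$ are reflective, and their reflections lie over the reflections for $L$.

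Returning to the original variance, $U^{-1}\mathcal{Y}_0$ is coreflective and $U$ preserves coreflections. Conversely, suppose that $Uj$ is a coreflection. Then $j$ factors through the coreflection of its target, by a morphism which $U$ inverts. That morphism is an equivalence because $U$ is conservative.
\end{proof}

\subsection{Lemma \ref{lem comonoids}}\label{app comonoids}

\begin{proof}
Comonoids in $\V$ are commutative algebras in $\V^{\op}$. Let $\mathcal{W}$ be the free completion of $\V^{\op}$ under sifted colimits. It is presentably symmetric monoidal \cite[Section 4.8.1]{HA}. The embedding $\V^{\op} \to \mathcal{W}$ is fully faithful and symmetric monoidal, and it preserves finite coproducts.

If $B \otimes B \simeq 0$, then by (H5) the free commutative algebra on $B$ in $\mathcal{W}$ has underlying object $I \oplus B$. So it lies in $\V^{\op}$. A commutative algebra under $B$ is free exactly when the induced map from this one is an equivalence, which proves part (1).

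For part (2), equivalences of algebras are detected on underlying objects. By (H5), the colimit in $\mathcal{W}$ of a simplicial commutative algebra is computed on underlying objects. If the underlying simplicial object is split in $\V^{\op}$, then this colimit lies in $\V^{\op}$.
\end{proof}

\end{document}
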